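\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title[Galvin's property]{On the Galvin property of supercompactness measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normal fine measure over $P_\kappa(\lambda)$, where $\cf(\lambda)>\kappa$, can have the Galvin property, and hence need not be $\kappa$-Tukey-top.
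Benhamou and Weltsch showed that this is impossible if $2^{<\lambda}=\lambda$.
Starting from a supercompact cardinal $\kappa$, we make $2^\kappa$ arbitrarily large and obtain, simultaneously for all such $\lambda<2^\kappa$, a measure in which every $\lambda^{++}$ sets include $\kappa$ sets whose intersection has measure one.
The cardinal $\lambda^{++}$ is the least possible.
We derive similar conclusions for the club filter of $P_\kappa(\lambda)$ and for uniform $\kappa$-complete ultrafilters over $\kappa^+$, and we apply the result to the density of old sets in supercompact Prikry extensions.
\end{abstract}

\maketitle

\newpage

\section{Introduction}

A theorem of Galvin, published in \cite{BHM}, says that if $\kappa=\kappa^{<\kappa}$ then among any $\kappa^+$ members of a normal filter over $\kappa$ there are $\kappa$ whose intersection lies in the filter.
It applies, in particular, to every normal measure over a measurable cardinal.
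Kanamori studied properties of this kind for ultrafilters in \cite{Kanamori}.
They have received renewed attention for two reasons.
They separate an ultrafilter from the maximal type in the Tukey order, see \cite{BD}, and they control the density of ground model sets in Prikry extensions, see \cite{Gitik}.

This paper is concerned with the two-cardinal version of Galvin's theorem.
Let $\mathscr{U}$ be a normal fine ultrafilter over $P_\kappa(\lambda)$.
Write $\Gal(\mathscr{U},\mu,\theta)$ if every sequence of $\theta$ members of $\mathscr{U}$ has $\mu$ terms whose intersection is in $\mathscr{U}$.
Benhamou and Goldberg asked in \cite[Question 7.4]{BG} whether $\Gal(\mathscr{U},\kappa,(2^\kappa)^+)$ must hold when $\lambda=\kappa^+$.
Benhamou and Weltsch gave a negative answer in \cite{BW}.
They proved that if $\cf(\lambda)>\kappa$ and $2^{<\lambda}=\lambda$ then $\Gal(\mathscr{U},\kappa,2^\lambda)$ fails for \emph{every} such $\mathscr{U}$.
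In other words, $\mathscr{U}$ is $\kappa$-Tukey-top.
Their theorem leaves open whether the arithmetic assumption is needed.
Is every supercompactness measure with $\cf(\lambda)>\kappa$ of maximal Tukey type, or can such a measure satisfy a non-trivial instance of Galvin's theorem?

We show that it can.
If $\kappa$ is supercompact and $\chi\geq\kappa^{+3}$ is regular then, over a model of GCH, one can force $2^\kappa=\chi$ while keeping $\kappa$ supercompact so that the following holds.
For every cardinal $\lambda<\chi$ with $\cf(\lambda)>\kappa$ there is a normal fine ultrafilter $\mathscr{U}$ over $P_\kappa(\lambda)$ which satisfies $\Gal(\mathscr{U},\kappa,\lambda^{++})$.
This is optimal in the last parameter, since $\Gal(\mathscr{U},\kappa,\lambda^+)$ is refutable in ZFC.
In fact, we determine all the Galvin properties of these measures, and for regular $\lambda$ we can move the threshold from $\lambda^{++}$ to the successor of any regular cardinal above $\lambda$.
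Our measures do not admit intersections of $\kappa^+$ sets in the same way, and we do not know whether other measures can.

Positive instances of a different nature appear in \cite{BW}, compare also \cite{RS}.
There one adds many Cohen subsets to a cardinal below the critical point of a measure, and extends the measure to an ultrafilter.
The critical point is then no longer a strong limit cardinal, so the resulting ultrafilter is not a supercompactness measure.

The proof has two halves.
First we show that in our extension every long sequence of subsets of $P_\kappa(\lambda)$ has a term which is a limit of $\kappa$ other terms.
This is a $\Delta$-system and isomorphism of names argument, of the kind used by Baumgartner in \cite{Baumgartner} to bound the size of almost disjoint families.
Then we thin out these $\kappa$ terms to a convergent subsequence with a large intersection.
The passage from convergence to a large intersection is the heart of Galvin's own proof, and it is familiar from the Tukey theory of $P$-points, see \cite{DT} and \cite{BD}.
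The subsequences are added by an iteration of generalized Mathias forcing, and the measure is obtained from a strengthened master condition.
Strengthening a master condition in order to control the derived measure is a technique which we take from \cite{GS}, \cite{DS} and \cite{BFFM}.
In the usual application, the seed of the measure is put into the generic set.
Here it is put into the side condition, where it restricts all the future elements of the generic set.

Section 2 contains the obstruction at $\lambda^+$ and a combinatorial property of measures which suffices for our purposes.
In Section 3 we define the forcing and analyze it.
In Section 4 we construct the measures, prove the main theorem and draw some conclusions.

Throughout, $\kappa$ is a strongly inaccessible cardinal and $P_\kappa(\lambda)=[\lambda]^{<\kappa}$.
By \emph{a measure over $P_\kappa(\lambda)$} we always mean a normal, fine and $\kappa$-complete ultrafilter.
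If $\mathscr{W}$ is a measure over $P_\kappa(\chi)$ and $\kappa\leq\lambda\leq\chi$ then $\mathscr{W}_\lambda$ denotes its image under the map $x\mapsto x\cap\lambda$.
Forcing is written in the Jerusalem convention, in which $p\leq q$ means that $q$ is the stronger condition.
A forcing notion is $\kappa$-directed-closed if every directed subset of size less than $\kappa$ has an upper bound.
The facts that we use about lifting elementary embeddings can be found in \cite{Cummings}.

\newpage

\section{Limits and selections}

In this section we reduce the Galvin property of a measure to two statements.
One of them speaks about arbitrary subsets of $P_\kappa(\lambda)$, and the other about the measure.

\begin{definition}
\label{defgalvin} The Galvin property. \newline
Let $\mathscr{F}$ be a filter over a set $Z$, and let $\mu\leq\theta$ be cardinals.
\begin{enumerate}
\item [$(\aleph)$] $\Gal(\mathscr{F},\mu,\theta)$ holds iff for every sequence $(A_i:i<\theta)$ of members of $\mathscr{F}$ there is $I\in[\theta]^\mu$ such that $\bigcap_{i\in I}A_i\in\mathscr{F}$.
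\item [$(\beth)$] If $\mathscr{F}$ is a $\kappa$-complete ultrafilter then it is $\kappa$-Tukey-top iff $\Gal(\mathscr{F},\kappa,2^{|Z|})$ fails.
\end{enumerate}
\end{definition}

The second item is the combinatorial form of maximality in the Tukey order, see \cite{BD}.
The statement $\Gal(\mathscr{F},\mu,\theta)$ becomes weaker when $\mu$ decreases or $\theta$ increases.
The following simple observation tells us how small $\theta$ can be.

\begin{lemma}
\label{lemobstruction} Assume that $\cf(\lambda)>\kappa$ and $\mathscr{U}$ is a measure over $P_\kappa(\lambda)$.
\begin{enumerate}
\item [$(\aleph)$] If $\theta\geq\kappa$ and there are $\theta$ functions from $\lambda$ into $\lambda$, any two of which agree only on a bounded set, then $\Gal(\mathscr{U},\kappa,\theta)$ fails.
\item [$(\beth)$] $\Gal(\mathscr{U},\kappa,\lambda^+)$ fails.
\end{enumerate}
\end{lemma}

\pf
Let $(f_i:i<\theta)$ be as in the first part.
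By normality and fineness, the set $C_i=\{x\in P_\kappa(\lambda):f_i[x]\subseteq x\}$ belongs to $\mathscr{U}$.
Let $I\in[\theta]^\kappa$.
Since $\cf(\lambda)>\kappa$, there is $\alpha<\lambda$ for which the values $f_i(\alpha)$, $i\in I$, are pairwise distinct.
A member of $\bigcap_{i\in I}C_i$ which contains $\alpha$ must contain all these $\kappa$ values.
So there is no such member, and $\bigcap_{i\in I}C_i\notin\mathscr{U}$.

For the second part, fix an injection $e_i:i\rightarrow\lambda$ for every $i<\lambda^+$.
By recursion on $i$ choose $f_i(\alpha)\in\lambda-\{f_k(\alpha):k<i, e_i(k)\leq\alpha\}$ for each $\alpha<\lambda$.
If $k<i$ then $f_k$ and $f_i$ disagree from $e_i(k)$ onwards, so the first part applies.
\qedref{lemobstruction}

We turn to the positive direction.

\begin{definition}
\label{defselection} Limit systems and the selection property.
\begin{enumerate}
\item [$(\aleph)$] A limit system over a set $Z$ is a pair $(A_*,(A_\xi:\xi<\kappa))$, where $A_*$ and all the $A_\xi$ are subsets of $Z$, such that for every $s\in[A_*]^{<\kappa}$ the set $\{\xi<\kappa:s\subseteq A_\xi\}$ is unbounded in $\kappa$.
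\item [$(\beth)$] A sequence $(A_i:i<\theta)$ of subsets of $Z$ contains a limit system iff there are pairwise distinct ordinals $i_*$ and $i_\xi$, for $\xi<\kappa$, such that $(A_{i_*},(A_{i_\xi}:\xi<\kappa))$ is a limit system.
\item [$(\gimel)$] A measure $\mathscr{U}$ over $P_\kappa(\lambda)$ has the selection property iff for every limit system over $P_\kappa(\lambda)$ with $A_*\in\mathscr{U}$ there is $Y\in[\kappa]^\kappa$ such that
$$
\{x\in P_\kappa(\lambda):\forall\xi\in Y-x,\ x\in A_\xi\}\in\mathscr{U}.
$$
\end{enumerate}
\end{definition}

In the last item the sets $A_\xi$ are not required to be in $\mathscr{U}$.
When they are, normality takes care of the indices $\xi$ which belong to $x$, and the selection property takes care of the others.

\begin{lemma}
\label{lemreduction} Let $\mathscr{U}$ be a measure over $P_\kappa(\lambda)$ with the selection property. \newline
If every $\theta$-sequence of subsets of $P_\kappa(\lambda)$ contains a limit system then $\Gal(\mathscr{U},\kappa,\theta)$ holds.
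\end{lemma}

\pf
Let $(A_i:i<\theta)$ be a sequence of members of $\mathscr{U}$, and let $i_*$ and $(i_\xi:\xi<\kappa)$ be the indices of a limit system in it.
Since $A_{i_*}\in\mathscr{U}$, there is $Y\in[\kappa]^\kappa$ such that the set $B_0=\{x:\forall\xi\in Y-x,\ x\in A_{i_\xi}\}$ is in $\mathscr{U}$.
By normality, $B_1=\{x:\forall\xi\in x\cap\kappa,\ x\in A_{i_\xi}\}$ is in $\mathscr{U}$ as well.
Now $B_0\cap B_1\subseteq\bigcap_{\xi\in Y}A_{i_\xi}$.
\qedref{lemreduction}

The selection property has an effect on the ultrapower, which we record for later use.
Recall that a non-principal $\kappa$-complete ultrafilter over $\kappa$ is a $P$-point iff every $g:\kappa\rightarrow\kappa$ is either constant or $({<}\kappa)$-to-one on some member of the ultrafilter.

\begin{lemma}
\label{lemsky} Let $\mathscr{U}$ be a measure over $P_\kappa(\lambda)$ with the selection property.
\begin{enumerate}
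\item [$(\aleph)$] $\jmath_{\mathscr{U}}(\kappa)=\sup\{\jmath_{\mathscr{U}}(f)(\kappa):f\in{}^\kappa\kappa\}$.
\item [$(\beth)$] Every non-principal ultrafilter over $\kappa$ which is Rudin-Keisler below $\mathscr{U}$ is a $P$-point.
\end{enumerate}
\end{lemma}

\pf
Fix $n:P_\kappa(\lambda)\rightarrow\kappa$.
The sets $A_*=P_\kappa(\lambda)$ and $A_\xi=\{x:n(x)<\xi\}$ form a limit system, as $\kappa$ is regular.
Let $Y$ be given by the selection property, and put $f(\alpha)=\min(Y-\alpha)$.
For $\mathscr{U}$-almost every $x$ the set $x\cap\kappa$ is an ordinal and $n(x)<f(x\cap\kappa)$.
The function $x\mapsto x\cap\kappa$ represents $\kappa$, so $[n]_{\mathscr{U}}<\jmath_{\mathscr{U}}(f)(\kappa)$.
This proves the first part.

Let $\mathscr{D}$ be the image of $\mathscr{U}$ under $n$, and assume that $g:\kappa\rightarrow\kappa$ is not constant on any member of $\mathscr{D}$.
Then $[g\circ n]_{\mathscr{U}}\geq\kappa$.
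Since $f$ is non-decreasing, $n(x)<f(g(n(x)))$ for almost every $x$.
Thus $\{\alpha<\kappa:\alpha<f(g(\alpha))\}\in\mathscr{D}$, and on this set each fiber of $g$ is bounded.
\qedref{lemsky}

\newpage

\section{Mathias forcing with trunks}

In this section we define a forcing notion which adds a convergent subsequence to every limit system.
It is an iteration of generalized Mathias forcing with supports of size less than $\kappa$.
We present it so that the conditions are made of ground model objects, and names occur only in the definition of the order.
No large cardinal assumption beyond the inaccessibility of $\kappa$ is needed here.

Fix a regular cardinal $\chi>\kappa^+$ such that $\chi^{<\chi}=\chi$.
Let $L$ be the set of cardinals $\lambda$ for which $\kappa<\lambda<\chi$ and $\lambda^{<\kappa}=\lambda$.
Notice that $\kappa^+\in L$.

\begin{definition}
\label{defcondition} Conditions and trunks.
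\begin{enumerate}
\item [$(\aleph)$] A condition is a function $p$ with $\dom(p)\in[\chi]^{<\kappa}$ whose value at each $\beta\in\dom(p)$ is a pair $(t^p_\beta,s^p_\beta)$, where $t^p_\beta\in{}^{<\kappa}2$ and $s^p_\beta\in[P_\kappa(\chi)]^{<\kappa}$.
\item [$(\beth)$] The trunk of $p$ is the function $\tr(p)=(t^p_\beta:\beta\in\dom(p))$.
\item [$(\gimel)$] Two trunks agree iff they take the same value at every point of their common domain.
\item [$(\daleth)$] For $\alpha\leq\chi$ let $\mathbb{P}_\alpha$ be the set of conditions whose domain is contained in $\alpha$, and let $\mathbb{P}=\mathbb{P}_\chi$.
\end{enumerate}
\end{definition}

There are $\chi$ conditions.
Since the set of conditions is known in advance, we can do the bookkeeping before defining the order.
Call $(\lambda,a)$ \emph{a task} iff $\lambda\in L$ and $a$ is a set of at most $\lambda$ triples $(\xi,x,p)$, where $\xi\in\kappa\cup\{*\}$, $x\in P_\kappa(\lambda)$ and $p$ is a condition.
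There are $\chi$ tasks, and the conditions which occur in a given task lie in $\mathbb{P}_\beta$ for some $\beta<\chi$.
Hence we can fix a list $((\lambda_\beta,a_\beta):\beta<\chi)$ of all the tasks, padded with repetitions of $(\kappa^+,\varnothing)$, in which every condition occurring in $a_\beta$ belongs to $\mathbb{P}_\beta$.
For $\xi\in\kappa\cup\{*\}$ define the $\mathbb{P}_\beta$-name
$$
\dot{A}^\beta_\xi=\{(\check{x},p):(\xi,x,p)\in a_\beta\}.
$$

\begin{definition}
\label{deforder} The order. \newline
The order of $\mathbb{P}_\alpha$ is defined by recursion on $\alpha\leq\chi$.
We let $p\leq q$ iff $\dom(p)\subseteq\dom(q)$ and for every $\beta\in\dom(p)$:
\begin{enumerate}
\item [$(\aleph)$] $t^p_\beta\subseteq t^q_\beta$ and $s^p_\beta\subseteq s^q_\beta$.
\item [$(\beth)$] If $\xi\in\dom(t^q_\beta)-\dom(t^p_\beta)$ and $t^q_\beta(\xi)=1$ then
$$
q\upharpoonright\beta\Vdash_{\mathbb{P}_\beta}s^p_\beta\cap\dot{A}^\beta_*\subseteq\dot{A}^\beta_\xi.
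$$
\end{enumerate}
\end{definition}

If $p\leq q$ then $p\upharpoonright\beta\leq q\upharpoonright\beta$, and transitivity follows from this by induction on $\alpha$.
If $r\in\mathbb{P}_\beta$ and $r\geq p\upharpoonright\beta$ then $r\cup(p\upharpoonright[\beta,\chi))$ extends both $r$ and $p$.
So $\mathbb{P}_\beta$ is a complete subforcing of $\mathbb{P}$.
Three ways of extending a condition are always available.
One may enlarge $s^p_\beta$, append zeros to $t^p_\beta$, or add a new coordinate with an arbitrary value.

\begin{lemma}
\label{lembasic} The forcing notion $\mathbb{P}$ has the following properties.
\begin{enumerate}
\item [$(\aleph)$] If $D\subseteq\mathbb{P}$ is directed and $|D|<\kappa$ then the coordinatewise union of $D$ is an upper bound of $D$.
\item [$(\beth)$] If $\tr(p)$ and $\tr(q)$ agree then $p$ and $q$ have a common extension whose domain is $\dom(p)\cup\dom(q)$.
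\item [$(\gimel)$] Every sequence of $\kappa^+$ conditions has $\kappa^+$ terms whose trunks pairwise agree.
\end{enumerate}
Thus $\mathbb{P}$ is $\kappa$-directed-closed and $\kappa^+$-cc, and it preserves all cofinalities.
\end{lemma}

\pf
Let $q$ be the coordinatewise union of $D$, so $t^q_\beta$ and $s^q_\beta$ are the unions of the corresponding components of the members of $D$.
It is a condition, since $D$ is directed and $\kappa$ is regular.
We show by induction on $\alpha$ that $q\upharpoonright\alpha\geq p\upharpoonright\alpha$ for all $p\in D$.
Suppose that $\beta\in\dom(p)\cap\alpha$, $\xi\notin\dom(t^p_\beta)$ and $t^q_\beta(\xi)=1$.
Choose $p'\in D$ above $p$ with $\xi\in\dom(t^{p'}_\beta)$.
Then $p'\upharpoonright\beta$ forces the required inclusion, and $q\upharpoonright\beta\geq p'\upharpoonright\beta$ by the induction hypothesis.

If the trunks of $p$ and $q$ agree then their coordinatewise union extends both, because item $(\beth)$ of Definition \ref{deforder} is vacuous.
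The third statement follows from the $\Delta$-system lemma and $\kappa^{<\kappa}=\kappa$.
\qedref{lembasic}

Let $G\subseteq\mathbb{P}$ be generic over $V$.
For every $\beta<\chi$ the function $y_\beta=\bigcup\{t^p_\beta:p\in G,\beta\in\dom(p)\}$ has domain $\kappa$.
Put $Y_\beta=\{\xi<\kappa:y_\beta(\xi)=1\}$, and let $A^\beta_\xi$ be the interpretation of $\dot{A}^\beta_\xi$.
By closure, every subset of $V$ of size less than $\kappa$ in $V[G]$ belongs to $V$.

\begin{lemma}
\label{lemcapture} In $V[G]$, let $(A_*,(A_\xi:\xi<\kappa))$ be a limit system over $P_\kappa(\lambda)$, where $\lambda\in L$. \newline
Then there is $\beta<\chi$ such that $\lambda_\beta=\lambda$, $A^\beta_\xi=A_\xi$ for all $\xi\in\kappa\cup\{*\}$, and $|Y_\beta|=\kappa$.
\end{lemma}

\pf
By the chain condition, nice names for the sets of the system involve at most $\lambda$ conditions altogether.
So they form a task, say $(\lambda_\beta,a_\beta)$.
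Being a limit system is absolute between $V[G\cap\mathbb{P}_\beta]$ and $V[G]$.
Hence some $p\in G\cap\mathbb{P}_\beta$ forces in $\mathbb{P}_\beta$ that the names $\dot{A}^\beta_\xi$ form a limit system.

Let $q\geq p$ with $\beta\in\dom(q)$, and let $\zeta<\kappa$.
There are $r\geq q\upharpoonright\beta$ in $\mathbb{P}_\beta$ and an ordinal $\xi<\kappa$, above $\zeta$ and $\dom(t^q_\beta)$, such that $r\Vdash s^q_\beta\cap\dot{A}^\beta_*\subseteq\dot{A}^\beta_\xi$.
Replace $q\upharpoonright\beta$ by $r$, and extend $t^q_\beta$ by zeros up to $\xi$ and by the value $1$ at $\xi$.
The resulting condition extends $q$ and forces $\xi\in\dot{Y}_\beta$.
By genericity, $Y_\beta$ is unbounded.
\qedref{lemcapture}

The next lemma is the first half of our argument.
Its point is that the cardinal $\theta$ is computed in the ground model, and does not depend on $\chi$.

\begin{lemma}
\label{lemlimits} Let $\lambda\in L$ and $\theta=((2^\lambda)^+)^V$. \newline
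In $V[G]$, every $\theta$-sequence of subsets of $P_\kappa(\lambda)$ contains a limit system.
\end{lemma}

\pf
We work in $V$.
Let $Z=P_\kappa(\lambda)$, so $|[Z]^{<\kappa}|=\lambda$, and let $(\dot{A}_i:i<\theta)$ be names for subsets of $Z$.
For $i<\theta$ set
$$
T_i=\{(s,\tr(r)):s\in[Z]^{<\kappa},\ r\in\mathbb{P},\ r\Vdash s\subseteq\dot{A}_i\}.
$$
We claim that there is $S_i\in[\chi]^{\leq\lambda}$ with the following property:
\begin{enumerate}
\item [$(*)$] If $(s,h)\in T_i$ then there is $h'$ such that $(s,h')\in T_i$, $\dom(h')\subseteq S_i$ and $h\upharpoonright S_i\subseteq h'$.
\end{enumerate}
To obtain it, define an increasing continuous chain $(S^\varepsilon:\varepsilon\leq\kappa)$ of sets of size at most $\lambda$, starting with $S^0=\varnothing$.
Given $S^\varepsilon$, there are at most $\lambda$ pairs $(s,h_0)$ in which $s\in[Z]^{<\kappa}$ and $h_0$ is a trunk whose domain is contained in $S^\varepsilon$.
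Whenever there is $h'\supseteq h_0$ with $(s,h')\in T_i$, choose one such $h'$ and include its domain in $S^{\varepsilon+1}$.
Since $\kappa$ is regular and trunks have size less than $\kappa$, the set $S_i=S^\kappa$ satisfies $(*)$.

We have $(2^\lambda)^\lambda<\theta$, so the $\Delta$-system lemma provides $I\in[\theta]^\theta$ and a set $R$ such that $S_i\cap S_k=R$ for all distinct $i,k\in I$.
For every $i\in I$ fix an injection $e_i:S_i\rightarrow\lambda$, and consider the following three objects:
$$
e_i[S_i],\qquad e_i\upharpoonright R,\qquad
\{(s,h\circ e_i^{-1}):(s,h)\in T_i,\ \dom(h)\subseteq S_i\}.
$$
Each of them has at most $2^\lambda$ possible values.
By shrinking $I$ we may assume that none of them depends on $i\in I$.
Choose pairwise distinct $i_*$ and $i_\xi$, for $\xi<\kappa$, in $I$.
Then $\varphi_\xi=e_{i_\xi}^{-1}\circ e_{i_*}$ is a bijection from $S_{i_*}$ onto $S_{i_\xi}$ which fixes $R$ pointwise, and:
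\begin{enumerate}
\item [$(**)$] If $(s,h)\in T_{i_*}$ and $\dom(h)\subseteq S_{i_*}$ then $(s,h\circ\varphi_\xi^{-1})\in T_{i_\xi}$.
\end{enumerate}

Let us show that $(\dot{A}_{i_*},(\dot{A}_{i_\xi}:\xi<\kappa))$ is forced to be a limit system.
As $\mathbb{P}$ adds no elements to $[Z]^{<\kappa}$, it suffices to consider $s\in[Z]^{<\kappa}$, an ordinal $\zeta<\kappa$ and a condition $p$ which forces $s\subseteq\dot{A}_{i_*}$, and to find an extension of $p$ which forces $s\subseteq\dot{A}_{i_\xi}$ for some $\xi>\zeta$.

Apply $(*)$ to $(s,\tr(p))\in T_{i_*}$, and let $h'$ be the resulting trunk.
The sets $S_{i_\xi}-R$ are pairwise disjoint and $|\dom(p)|<\kappa$, so there is $\xi>\zeta$ for which $S_{i_\xi}-R$ is disjoint from $\dom(p)$.
By $(**)$ there is a condition $r$ such that $\tr(r)=h'\circ\varphi_\xi^{-1}$ and $r\Vdash s\subseteq\dot{A}_{i_\xi}$.
If $\beta\in\dom(p)\cap\dom(r)$ then $\beta\in S_{i_\xi}$, and hence $\beta\in R\subseteq S_{i_*}$.
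Therefore $\tr(r)(\beta)=h'(\beta)=\tr(p)(\beta)$.
So the trunks of $p$ and $r$ agree, and any common extension of $p$ and $r$ is as required.
\qedref{lemlimits}

Our last lemma computes the cardinal arithmetic of $V[G]$.
It also marks the limit of what can be achieved with this forcing notion.

\begin{lemma}
\label{lemunbounded} The following statements hold in $V[G]$.
\begin{enumerate}
\item [$(\aleph)$] $2^\lambda=\chi$ whenever $\kappa\leq\lambda<\chi$.
\item [$(\beth)$] If $\lambda>\kappa$ and $\mathscr{U}$ is a measure over $P_\kappa(\lambda)$ then $\Gal(\mathscr{U},\kappa^+,\chi)$ fails.
\end{enumerate}
\end{lemma}

\pf
Fix an injection $b:\chi\times\kappa^+\rightarrow\chi$ in $V$.
For $i<\chi$ define $f_i:\kappa^+\rightarrow\kappa$ by $f_i(\eta)=\min(Y_{b(i,\eta)})$, with the value $0$ if this set is empty.
If $b(i,\eta)\notin\dom(p)$ then $p$ can be extended to give $f_i(\eta)$ any prescribed value.
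Hence the functions $f_i\upharpoonright\kappa$ are pairwise distinct, and $2^\kappa\geq\chi$.
Counting nice names gives $2^\lambda\leq\chi$ for $\lambda<\chi$.

We claim that no $g:\kappa^+\rightarrow\kappa$ bounds $\kappa^+$ of the functions $f_i$ pointwise.
Suppose that $p$ forces $\dot{g}$ to be a counterexample.
In $V$ we can choose distinct ordinals $i_\eta$, conditions $p_\eta\geq p$ and ordinals $\gamma_\eta<\kappa$, for $\eta<\kappa^+$, such that $p_\eta$ forces $\dot{f}_{i_\eta}\leq\dot{g}$ and $\dot{g}(\eta)=\gamma_\eta$.
Let $E\in[\kappa^+]^{\kappa^+}$ be such that the trunks of the conditions $p_\eta$, $\eta\in E$, pairwise agree.
Fix $E_0\in[E]^\kappa$.
The union of the sets $\dom(p_\xi)$ over $\xi\in E_0$ has size at most $\kappa$.
So there is $\eta\in E$ such that $b(i_\xi,\eta)\notin\dom(p_\xi)$ for all $\xi\in E_0$.
Since $|\dom(p_\eta)|<\kappa$, there is $\xi\in E_0$ such that $b(i_\xi,\eta)\notin\dom(p_\eta)$.
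By Lemma \ref{lembasic}, $p_\xi$ and $p_\eta$ have a common extension whose domain omits $b(i_\xi,\eta)$.
A further extension forces $\dot{f}_{i_\xi}(\eta)=\gamma_\eta+1>\dot{g}(\eta)$, which is absurd.

Now let $C_i=\{x\in P_\kappa(\lambda):f_i[x\cap\kappa^+]\subseteq x\}$, so $C_i\in\mathscr{U}$.
Suppose that $I\subseteq\chi$ and $\bigcap_{i\in I}C_i\in\mathscr{U}$.
For each $\eta<\kappa^+$ choose $x_\eta$ in this intersection with $\eta\in x_\eta$.
The function $g(\eta)=\sup(x_\eta\cap\kappa)$ bounds $f_i$ for every $i\in I$, so $|I|\leq\kappa$.
\qedref{lemunbounded}

\newpage

\section{Supercompact but not top}

It remains to find measures with the selection property in the extension by $\mathbb{P}$.
We use Laver's preparation from \cite{Laver}, in the following form which is established in the proof of his theorem (see also \cite{Cummings}).
If $\kappa$ is supercompact in $V_0$ then there is a forcing notion $\mathbb{L}\subseteq(V_\kappa)^{V_0}$ with the following property.
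For every $\mathbb{L}$-name $\dot{\mathbb{Q}}$ of a $\kappa$-directed-closed forcing notion and every sufficiently large cardinal $\Lambda$ there is an elementary embedding $\jmath:V_0\rightarrow M$ with critical point $\kappa$ such that $\jmath(\kappa)>\Lambda$, ${}^\Lambda M\subseteq M$, and $\jmath(\mathbb{L})$ factors as $\mathbb{L}\ast\dot{\mathbb{Q}}\ast\dot{\mathbb{R}}$, where $\dot{\mathbb{R}}$ is forced to be $\Lambda^+$-closed.

Let us say that $\kappa$ is \emph{prepared} in $V$ iff $V$ is a generic extension of such a model $V_0$ by $\mathbb{L}$, followed by a (possibly trivial) $\kappa$-directed-closed forcing notion.
By Laver's theorem, $\kappa$ is then supercompact in every $\kappa$-directed-closed extension of $V$.
The next lemma isolates the standard part of the lifting argument.

\begin{lemma}
\label{lemlift} Assume that $\kappa$ is prepared in $V$, $G\subseteq\mathbb{P}$ is generic over $V$, and $\Lambda$ is a cardinal. \newline
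Then $V[G]$ has a generic extension $W$ with no new $\Lambda$-sequences of ordinals, in which there is an elementary embedding $\jmath:V\rightarrow N$ into a transitive class such that ${\rm crit}(\jmath)=\kappa$, $\jmath(\kappa)>\Lambda$ and ${}^\Lambda N\cap W\subseteq N$.
\end{lemma}

\pf
Write $V=V_0[H\ast g]$, where $H\subseteq\mathbb{L}$ and $g$ is generic for a $\kappa$-directed-closed forcing notion $\mathbb{Q}$.
We may increase $\Lambda$, so assume that it is larger than the hereditary size of $\mathbb{L}\ast\dot{\mathbb{Q}}\ast\dot{\mathbb{P}}$.
Choose $\jmath:V_0\rightarrow M$ as above with $\jmath(\mathbb{L})=\mathbb{L}\ast\dot{\mathbb{Q}}\ast\dot{\mathbb{P}}\ast\dot{\mathbb{R}}$.
The model $M[H\ast g\ast G]$ is closed under $\Lambda$-sequences in $V[G]$, so $\mathbb{R}$ is $\Lambda^+$-closed in $V[G]$.

Let $K\subseteq\mathbb{R}$ be generic over $V[G]$, and put $M'=M[H\ast g\ast G\ast K]$.
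Then $\jmath$ lifts to an embedding of $V_0[H]$ into $M'$, and $M'$ is closed under $\Lambda$-sequences in $V[G][K]$.
It follows that $\jmath(\mathbb{Q})$ is $\Lambda^+$-closed in $V[G][K]$, and that the directed set $\jmath[g]$ belongs to $M'$ and has an upper bound.
Let $g^*\subseteq\jmath(\mathbb{Q})$ be generic over $V[G][K]$ and contain this bound.
Now $\jmath$ lifts to $V$, and $W=V[G][K][g^*]$ and $N=M'[g^*]$ are as required.
\qedref{lemlift}

The second half of our argument is the choice of the master condition in the following proof.

\begin{theorem}
\label{thmselection} Assume that $\kappa$ is prepared in $V$, let $\chi,L$ and $\mathbb{P}$ be as in Section 3, and let $G\subseteq\mathbb{P}$ be generic over $V$. \newline
In $V[G]$ there is a measure $\mathscr{W}$ over $P_\kappa(\chi)$ such that for every $\lambda\in L$:
\begin{enumerate}
\item [$(\aleph)$] $\mathscr{W}_\lambda$ has the selection property.
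\item [$(\beth)$] $\Gal(\mathscr{W}_\lambda,\kappa,((2^\lambda)^+)^V)$ holds.
\end{enumerate}
\end{theorem}

\pf
Apply Lemma \ref{lemlift} with $\Lambda=(2^\chi)^{V[G]}$ to get $W$ and $\jmath:V\rightarrow N$.
The set $\jmath[G]$ belongs to $N$, where it is a directed subset of $\jmath(\mathbb{P})$ of size less than $\jmath(\kappa)$.
By Lemma \ref{lembasic} in $N$, its coordinatewise union $q$ is an upper bound of $\jmath[G]$.
If $p\in G$ then $\dom(\jmath(p))=\jmath[\dom(p)]$, and $\jmath$ fixes each $t^p_\beta$.
Hence $\dom(q)=\jmath[\chi]$, and $t^q_{\jmath(\beta)}=y_\beta$ for every $\beta<\chi$.
In particular, each of these sequences has length exactly $\kappa$.

For every $\lambda\leq\chi$ the set $\jmath[\lambda]$ is an element of $\jmath(P_\kappa(\lambda))$.
Define a function $q^*$ on $\jmath[\chi]$ by
$$
q^*(\jmath(\beta))=\big(y_\beta,\ s^q_{\jmath(\beta)}\cup\{\jmath[\lambda_\beta]\}\big).
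$$
By the closure of $N$ we have $q^*\in N$.
It is a condition in $\jmath(\mathbb{P})$, and $q^*\geq q$ since we have only enlarged the second components.

Let $G^*\subseteq\jmath(\mathbb{P})$ be generic over $W$ with $q^*\in G^*$.
Then $\jmath[G]\subseteq G^*$, so the embedding lifts to $\jmath:V[G]\rightarrow N[G^*]$.
Put
$$
\mathscr{W}=\{A\in V[G]:A\subseteq P_\kappa(\chi),\ \jmath[\chi]\in\jmath(A)\}.
$$
The forcing notion $\jmath(\mathbb{P})$ is $\Lambda^+$-closed in $W$, so $W[G^*]$ and $V[G]$ have the same $\Lambda$-sequences of ordinals.
As $\mathscr{W}$ is contained in a set of size $\Lambda$ from $V[G]$, it belongs to $V[G]$.
Being derived from $\jmath$ and $\jmath[\chi]$, it is a measure there.
Moreover, for $A\subseteq P_\kappa(\lambda)$ we have $A\in\mathscr{W}_\lambda$ iff $\jmath[\lambda]\in\jmath(A)$.

Fix $\lambda\in L$, and let $(A_*,\bar{A})$ be a limit system over $P_\kappa(\lambda)$ in $V[G]$, where $\bar{A}=(A_\xi:\xi<\kappa)$ and $A_*\in\mathscr{W}_\lambda$.
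Let $\beta$ be given by Lemma \ref{lemcapture}, so that $\lambda_\beta=\lambda$ and $|Y_\beta|=\kappa$.
We shall show that the set
$$
B=\{x\in P_\kappa(\lambda):\forall\xi\in Y_\beta-x,\ x\in A_\xi\}
$$
belongs to $\mathscr{W}_\lambda$.
This amounts to showing that $\jmath[\lambda]\in\jmath(\bar{A})_\xi$ whenever $\xi\in\jmath(Y_\beta)-\jmath[\lambda]$.

Take such an ordinal $\xi$.
Since $\kappa\subseteq\jmath[\lambda]$ we have $\xi\geq\kappa$, so $\xi$ is not in the domain of $t^{q^*}_{\jmath(\beta)}$.
By elementarity, $\jmath(Y_\beta)$ is the set added by $G^*$ at the coordinate $\jmath(\beta)$.
Hence there is $r\in G^*$ such that $r\geq q^*$ and $t^r_{\jmath(\beta)}(\xi)=1$.
The condition $r\upharpoonright\jmath(\beta)$ is in $G^*$, and the definition of the order in $\jmath(\mathbb{P})$ gives
$$
s^{q^*}_{\jmath(\beta)}\cap\jmath(A_*)\subseteq\jmath(\bar{A})_\xi.
$$
Now $\jmath[\lambda]\in s^{q^*}_{\jmath(\beta)}$ by the definition of $q^*$, and $\jmath[\lambda]\in\jmath(A_*)$ because $A_*\in\mathscr{W}_\lambda$.
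Thus $\jmath[\lambda]\in\jmath(\bar{A})_\xi$, and $(\aleph)$ is proved.
Part $(\beth)$ follows from $(\aleph)$ by Lemmas \ref{lemreduction} and \ref{lemlimits}.
\qedref{thmselection}

Putting the pieces together, we obtain the main result of the paper.

\begin{theorem}
\label{thmmain} Assume GCH, let $\kappa$ be supercompact, and let $\chi\geq\kappa^{+3}$ be regular. \newline
There is a generic extension, preserving all cofinalities from $\kappa$ upwards, in which $\kappa$ is supercompact, $2^\kappa=2^{<\chi}=\chi$, and some measure $\mathscr{W}$ over $P_\kappa(\chi)$ has the following property.
If $\lambda<\chi$ is a cardinal with $\cf(\lambda)>\kappa$, and $\kappa\leq\mu\leq\theta\leq\chi$, then
$$
\Gal(\mathscr{W}_\lambda,\mu,\theta)\quad\Longleftrightarrow\quad\mu=\kappa\ \text{ and }\ \theta\geq\lambda^{++}.
$$
In particular, if $\lambda^{++}\leq\chi$ then $\mathscr{W}_\lambda$ is not $\kappa$-Tukey-top.
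\end{theorem}

\pf
Let $V$ be the extension by Laver's preparation.
This forcing has size $\kappa$, so it preserves cofinalities above $\kappa$, and $2^\lambda=\lambda^+$ holds in $V$ for every $\lambda\geq\kappa$.
Hence $\chi^{<\chi}=\chi$, and every cardinal $\lambda<\chi$ with $\cf(\lambda)>\kappa$ belongs to $L$.
Force with $\mathbb{P}$.
By Lemma \ref{lembasic}, cofinalities and the supercompactness of $\kappa$ are preserved, and Lemma \ref{lemunbounded} gives the cardinal arithmetic.

Let $\mathscr{W}$ be the measure of Theorem \ref{thmselection}.
Since $((2^\lambda)^+)^V=\lambda^{++}$, we have $\Gal(\mathscr{W}_\lambda,\kappa,\lambda^{++})$.
On the other hand, $\Gal(\mathscr{W}_\lambda,\kappa,\lambda^+)$ fails by Lemma \ref{lemobstruction}, and $\Gal(\mathscr{W}_\lambda,\kappa^+,\chi)$ fails by Lemma \ref{lemunbounded}.
The equivalence follows by monotonicity.
For the last statement, note that $|P_\kappa(\lambda)|=\lambda$ and $2^\lambda=\chi$.
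\qedref{thmmain}

\begin{remark}
\label{remall} In this model $2^\lambda=\lambda^+$ for every $\lambda\geq\chi$.
By Lemma \ref{lemobstruction}, for every $\lambda$ with $\cf(\lambda)>\kappa$ there is a measure over $P_\kappa(\lambda)$ which is not $\kappa$-Tukey-top iff $2^\lambda>\lambda^+$.
Also, Lemma \ref{lemsky} applies to all the measures $\mathscr{W}_\lambda$ of the theorem.
So each of them is a supercompactness measure whose non-principal projections to $\kappa$ are all $P$-points.
\end{remark}

The place at which the Galvin property begins to hold can be chosen in advance.

\begin{theorem}
\label{thmthreshold} Assume GCH, let $\kappa$ be supercompact, and let $\kappa<\lambda<\nu<\chi$ be regular cardinals. \newline
There is a generic extension, preserving all cofinalities from $\kappa$ upwards, in which $2^\kappa=2^\lambda=\chi$ and some measure $\mathscr{U}$ over $P_\kappa(\lambda)$ satisfies $\Gal(\mathscr{U},\kappa,\nu^+)$ but not $\Gal(\mathscr{U},\kappa,\nu)$.
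\end{theorem}

\pf
After Laver's preparation add $\nu$ Cohen subsets of $\lambda$, and call the resulting model $V$.
Then $\kappa$ is prepared in $V$, and $2^{<\lambda}=\lambda$, $2^\lambda=\nu$ and $\chi^{<\chi}=\chi$.
In $V$ fix an injection $c$ from the bounded subsets of $\lambda$ into $\lambda$, and for $X\subseteq\lambda$ put $f_X(\alpha)=c(X\cap\alpha)$.
These are $\nu$ functions, any two of which agree only on a bounded set.

Force with $\mathbb{P}$, and let $\mathscr{U}=\mathscr{W}_\lambda$ be given by Theorem \ref{thmselection}.
Then $\Gal(\mathscr{U},\kappa,\nu^+)$ holds.
The functions $f_X$ and Lemma \ref{lemobstruction} show that $\Gal(\mathscr{U},\kappa,\nu)$ fails.
\qedref{thmthreshold}

The Galvin property passes from a measure over $P_\kappa(\lambda)$ to two related filters.

\begin{corollary}
\label{corfilters} In the model of Theorem \ref{thmmain}, let $\lambda>\kappa$ be regular with $\lambda^{++}\leq\chi$.
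\begin{enumerate}
\item [$(\aleph)$] Every sequence of $\lambda^{++}$ clubs of $P_\kappa(\lambda)$ has $\kappa$ terms whose intersection is a club.
\item [$(\beth)$] There is a uniform $\kappa$-complete ultrafilter $\mathscr{D}$ over $\lambda$ which satisfies $\Gal(\mathscr{D},\kappa,\lambda^{++})$.
\end{enumerate}
In particular, $\kappa^+$ carries a uniform $\kappa$-complete ultrafilter which is not $\kappa$-Tukey-top.
\end{corollary}

\pf
Every club belongs to $\mathscr{W}_\lambda$, so $\kappa$ of the given clubs have an intersection in $\mathscr{W}_\lambda$.
This intersection is closed, and it is cofinal because $\mathscr{W}_\lambda$ is fine and $\kappa$-complete.

For the second part let $\mathscr{D}$ be the image of $\mathscr{W}_\lambda$ under $x\mapsto\sup(x)$.
It is $\kappa$-complete, and it is uniform by fineness and the regularity of $\lambda$.
Preimages commute with intersections, so $\mathscr{D}$ inherits the Galvin property of $\mathscr{W}_\lambda$.
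\qedref{corfilters}

Gitik used Galvin's theorem in \cite{Gitik} to show that in a Prikry extension by a normal measure, every set of ordinals of size $\kappa^+$ contains a ground model set of size $\kappa$.
Benhamou and Weltsch proved in \cite{BW} that if $2^{<\lambda}=\lambda$ and $\cf(\lambda)>\kappa$ then the analogous statement for supercompact Prikry forcing fails, even for sets of size $2^\lambda$.
With our measures, Gitik's argument becomes available again.

\begin{corollary}
\label{corprikry} Let $V_1$ be the model of Theorem \ref{thmmain}, and assume that $\cf(\lambda)>\kappa$ and $\theta=\lambda^{++}\leq\chi$ in $V_1$. \newline
In the extension of $V_1$ by supercompact Prikry forcing with $\mathscr{W}_\lambda$, every set of ordinals of size $\theta$ contains a set of size $\kappa$ from $V_1$.
\end{corollary}

\pf
A condition in this forcing is a pair $(u,A)$, where $u$ is a finite sequence from $P_\kappa(\lambda)$ and $A\in\mathscr{W}_\lambda$.
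Shrinking $A$ within $\mathscr{W}_\lambda$ strengthens the condition.
There are $\lambda$ possible stems $u$, so the forcing is $\lambda^+$-cc and $\theta$ remains a cardinal.

Suppose that $p$ forces $\dot{S}$ to be a set of ordinals of size $\theta$.
In $V_1$ choose distinct ordinals $\gamma_i$ and conditions $(u_i,A_i)\geq p$ which force $\gamma_i\in\dot{S}$, for $i<\theta$.
By thinning out, we may assume that all the $u_i$ are equal to one stem $u$.
Let $I\in[\theta]^\kappa$ be such that $A=\bigcap_{i\in I}A_i\in\mathscr{W}_\lambda$.
Then $(u,A)$ extends $p$ and forces $\{\gamma_i:i\in I\}\subseteq\dot{S}$.
\qedref{corprikry}

The proof of Lemma \ref{lemunbounded} uses little more than the compatibility of conditions whose trunks agree.
So intersections of $\kappa^+$ sets call for a different kind of forcing.

\begin{question}
\label{qplus} Is it consistent that $\Gal(\mathscr{U},\kappa^+,2^{\kappa^+})$ holds for some measure $\mathscr{U}$ over $P_\kappa(\kappa^+)$?
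Can such a measure be generated by fewer than $2^{\kappa^+}$ sets?
\end{question}

\newpage

\end{document}
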